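\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Nbar}{\mathbb{N}\cup\{\infty\}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title{Representing Cardinal Algebras Without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
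\maketitle

\begin{abstract}
We study countable sums of cardinals in $\ZF$ with Dependent Choice. These sums obey Tarski's postulates for a cardinal algebra. Do they obey any further universal law? We show that they do not: every cardinal algebra embeds into the cardinalities of sets of reals in a model of $\ZF+\DC$, whether sizes are compared by injections or by surjections. This answers a question of Shen and Zhou.

We also determine when the embedding can be obtained without adding reals. This is possible exactly when every element which can be halved indefinitely equals its own double. Finally, we give four principles which axiomatize the comparison of countable sums, and deduce that the countable implications valid for cardinals are those valid in $[0,\infty]$.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a model of $\ZFC$ over which we force; the reader may take it to be countable and transitive. With the Axiom of Choice, a countable sum of infinite cardinals is just their supremum. If we keep only Countable Choice ($\AC_\omega$) or Dependent Choice ($\DC$), countable sums are still well defined, but the ordering of the cardinals can be arbitrarily complicated. Jech \cite{Jech66} and Takahashi \cite{Tak68} proved this about the ordering for $\ZF$, and Karagila showed that a fragment of choice can be retained.

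\begin{theorem}[Karagila \cite{Kar14}]\label{thm:orders}
For every partial order $P$ and every infinite cardinal $\kappa$, some symmetric extension satisfying $\ZF+\DC_\kappa$ contains sets $(X_p)_{p\in P}$ with
\[ p\leq q \Longleftrightarrow |X_p|\leq |X_q|. \]
\end{theorem}

\noindent Addition is more constrained. Tarski \cite{Tar49a} derived a large part of its theory from a few postulates on countable sums, whose models he called \textit{cardinal algebras} (Definition \ref{def:CA}). The cardinals satisfy these postulates under $\AC_\omega$. So do $[0,\infty]$ and various algebras of Borel equivalence relations \cite{KM16}. The representation problem asks whether every cardinal algebra can be found among actual cardinals.

Write $|X|\leq^*|Y|$ if there is a partial function from $Y$ onto $X$, and $|X|=^*|Y|$ if this holds in both directions. The $=^*$-classes are the \textit{surjective cardinals}. Shen and Zhou \cite{SZ25} extended Jech's theorem to the pair of orderings $\leq$ and $\leq^*$. They then asked whether every cardinal algebra in a model of $\ZFC$ embeds into the surjective cardinals of an extension satisfying $\ZF+\AC_\omega$ \cite[Question 15]{SZ25}. Our main result gives a positive answer, for surjective and ordinary cardinals at once.

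\begin{theorem}\label{thm:main}
Let $A$ be a cardinal algebra in $V$. There is a symmetric extension $N$ of $V$, which satisfies $\ZF+\DC$ and has the same alephs as $V$, and there is a family $(X_a)_{a\in A}$ of sets of reals in $N$, such that $X_0=\varnothing$ and:
\begin{enumerate}
\item $|X_{\sum_n a_n}|=|\bigsqcup_n X_{a_n}|$ for every sequence $(a_n)\in V$ of elements of $A$;
\item $a\leq b \Longleftrightarrow |X_a|\leq|X_b| \Longleftrightarrow |X_a|\leq^*|X_b|$ for all $a,b\in A$.
\end{enumerate}
If we allow $|A|^{\aleph_0}$ to be collapsed, then $\DC$ can be replaced by $\DC_\kappa$ for any prescribed $\kappa$.
\end{theorem}

\noindent Theorem \ref{thm:orders} follows by taking $A$ to be the power set of $P$, with union as the sum.

Call a family $(X_a)_{a \in A}$ in a transitive model $N\supseteq V$ a \textit{realization} of $A$ if $X_0=\varnothing$, (1) holds, and $a\leq b\Leftrightarrow|X_a|\leq|X_b|$. A \textit{surjective realization} is defined in the same way with $=^*$ and $\leq^*$, and a \textit{double realization} is a family which is both.

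Condition (1) covers all of the sums which are defined in $A$. One might ask in addition that $N$ contain no new sequences from $A$, so that $A$ is still a cardinal algebra there. For non-trivial $A$ this forbids new reals. This stricter problem also has a complete answer.

\begin{theorem}\label{thm:noreals}
For a cardinal algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has a double realization in a symmetric extension which satisfies $\ZF+\DC$ and has no new $\omega$-sequences of elements of $V$.
\item $A$ has a realization or a surjective realization in a model of $\ZF+\AC_\omega$ in which the reals can be well-ordered.
\item $A$ satisfies the \emph{Vitali law}: if $a_n=2a_{n+1}$ for all $n$, then $a_0=2a_0$.
\end{enumerate}
\end{theorem}

\noindent The Vitali law fails in $[0,\infty]$, so Theorem \ref{thm:main} cannot be proved without adding reals.

\medskip

These results can also be read as completeness theorems. Harrison-Trainor and Kulshreshtha \cite{HTK22} axiomatized the comparison of finite Boolean combinations of sets in $\ZF$, and we use their strategy. To witness that $a\nleq b$, they restrict to the elements covered by finitely many copies of $b$, use a cancellation principle to find a finitely additive measure there, and give everything else measure $\infty$. They then turn each measure into a count of copies of a set, with no unwanted maps between the sets used for different measures.

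Countable sums create an obstacle at each of these steps. First, the measures need not be countably additive. We show that each individual sum is respected by a comeager set of measures, and we arrange for the exceptional sets to have no effect on cardinality. Second, the measures take real values, and Theorem \ref{thm:noreals} shows that integer values cannot always be substituted. We represent a real number $u$ by the part of a Vitali class lying in $[0,u)$. The outcome is the following axiomatization. An \textit{ordered $\Sigma$-monoid} is a partially ordered set with a commutative and associative countable sum, and realizations of it are defined as above.

\begin{theorem}\label{thm:axioms}
For an ordered $\Sigma$-monoid $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has a realization in a model of $\ZF+\DC$.
\item $M$ embeds, with its sums and its order, into a cardinal algebra.
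\item $M$ satisfies the following principles:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $0\leq a$, and $a\leq b$ implies $a+c\leq b+c$ \textup{(Monotonicity)};
\item if $\sum_{i<n}a_i\leq b$ for all $n$, then $\sum_i a_i\leq b$ \textup{(Continuity)};
\item if $ma\leq mb$ for some integer $m\geq1$, then $a\leq b$ \textup{(Division)};
\item if $na\leq(n+1)b$ for all $n$, then $a\leq b$ \textup{(Archimedes)}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:transfer}
For a countable implication between inequalities of countable sums (Definition \ref{def:language}), the following are equivalent:
\begin{enumerate}
\item It is valid in $[0,\infty]$.
\item It is valid in every cardinal algebra.
\item It is valid for the cardinals of every symmetric extension satisfying $\DC$.
\end{enumerate}
\end{corollary}

Several ingredients come from earlier work. In cardinal algebras, (A1)--(A3) are due to Tarski \cite{Tar49a} and (A4) to Fillmore \cite{Fil64}. Representations of ordered groups and monoids by \textit{finitely} additive measures are well known; see Goodearl and Handelman \cite{GH76} and Wehrung \cite{Weh92}. Chen \cite{Che21} obtained a representation by countably additive measures for the equidecomposition algebras of countable Borel equivalence relations. Our use of meager sets is modelled on the Loomis--Sikorski theorem and the Rasiowa--Sikorski lemma \cite{Loo47,RS50}. The symmetric extensions are variants of Feferman's \cite{Fef65}, one of them built with Solovay's random reals \cite{Sol70}.

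The paper is organized as follows. Section \ref{sec:arith} establishes the four principles and the Vitali law as facts of cardinal arithmetic. Section \ref{sec:formal} fixes the language and records soundness. In Section \ref{sec:measures} we pass from the axioms to measures, which are real-valued in general and integer-valued under the Vitali law. Section \ref{sec:symmetric} contains the background on symmetric extensions. In Section \ref{sec:rep} we pass from measures to sets and prove the results stated above.

\section{Cardinal arithmetic with countable sums}\label{sec:arith}

\begin{definition}\label{def:CA}
A \textit{$\Sigma$-monoid} is a set in which every countable family $(a_i)_{i\in J}$ has a sum, subject to two conditions. The sum of a one-element family is that element, and $\sum_{i\in J}a_i=\sum_k\sum_{i\in J_k}a_i$ whenever $J$ is partitioned into countably many, possibly empty, sets $J_k$. We write $0$ for the empty sum, and $na$ and $\infty a$ for the sums of $n$ and of $\omega$ copies of $a$.

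A \textit{cardinal algebra} is a $\Sigma$-monoid satisfying the following two postulates.
\begin{description}
\item[Refinement:] If $a+b=\sum_n c_n$, then there are $a_n,b_n$ with $a=\sum_n a_n$, $b=\sum_n b_n$, and $c_n=a_n+b_n$.
\item[Remainder:] If $a_n=b_n+a_{n+1}$ for all $n$, then there is $c$ with $a_n=c+\sum_{i\geq n}b_i$ for all $n$.
\end{description}
It is ordered by putting $a\leq b$ if $a+c=b$ for some $c$.
\end{definition}

This is equivalent to Tarski's definition, in which the general commutative and associative laws are derived from special cases. We quote two of his results.

\begin{theorem}[Tarski {\cite[\S\S1--2]{Tar49a}}]\label{thm:tarski}
In a cardinal algebra, $\leq$ is antisymmetric, and $ma\leq mb$ implies $a\leq b$ for every integer $m\geq 1$.
\end{theorem}

\noindent For cardinals both statements are theorems of $\ZF$, namely the Cantor--Bernstein theorem and the division theorem of Lindenbaum and Tarski \cite{Tar49b}. The other arguments in this section use at most $\DC$.

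\subsection{Subtraction, continuity, and the Archimedean principle}

Work in a cardinal algebra. By Refinement and induction, finitely many decompositions of an element into finite sums have a common refinement. In particular, if $x\leq y_1+\cdots+y_k$, then $x=x_1+\cdots+x_k$ for some $x_i\leq y_i$.

Say that $c$ \textit{absorbs} $d$ if $c+d=c$. This holds whenever $\infty d\leq c$. If $c$ absorbs each $d_n$, then it absorbs $\sum_n d_n$. To see this, list each $d_n$ infinitely often and apply Remainder to the constant sequence $c$, obtaining $\infty\sum_n d_n\leq c$.

The next two results are known. We include proofs so that the amount of choice used is visible.

\begin{lemma}[Subtraction, Tarski \cite{Tar49a}]\label{lem:subtract}
If $a+c\leq b+c$, then $a\leq b+d$ for some $d$ absorbed by $c$.
\end{lemma}
\begin{proof}
Enlarging $a$, we may assume that $a+c=b+c$. Put $(a_0,b_0,c_0)=(a,b,c)$. Given $a_n+c_n=b_n+c_n$, refine this equation to get
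\[ a_n=e_n+a_{n+1},\qquad b_n=e_n+b_{n+1},\qquad c_n=a_{n+1}+c_{n+1}=b_{n+1}+c_{n+1}. \]
Apply Remainder to each of the three sequences. We obtain $d$ with $a_n=d+\sum_{i\geq n}e_i$ for all $n$, together with $\sum_i e_i\leq b$ and $\sum_{n\geq1}a_n\leq c$. Hence $a\leq b+d$. Since $d\leq a_n$ for all $n$, we also have $\infty d\leq c$.
\end{proof}

\begin{theorem}[Tarski \cite{Tar49a}, Fillmore \cite{Fil64}]\label{thm:four}
Every cardinal algebra satisfies \textup{(A1)--(A4)}.
\end{theorem}
\begin{proof}
(A1) is immediate, and (A3) is part of Theorem \ref{thm:tarski}.

For (A2), suppose that $b$ bounds the partial sums of $(a_i)$, and write $b=a_0+c$. By Lemma \ref{lem:subtract}, for each $k$ we have $a_1+\cdots+a_k\leq c+d_k$ with $d_k$ absorbed by $a_0$. Put $b_1=c+\sum_k d_k$. Then $b=a_0+b_1$, and $b_1$ bounds the partial sums of $(a_i)_{i\geq1}$. Repeating this gives $b_0=b$ and $b_n=a_n+b_{n+1}$ for all $n$. By Remainder, $\sum_i a_i\leq b$.

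It follows that $b$ absorbs $d$ whenever $nd\leq b$ for all $n$. For (A4), suppose that $ka\leq(k+1)b$ for all $k$. We will remove common parts from $a$ and $b$ until what is left of $a$ is absorbed by $b$.

\begin{claim}
If $a=e+r$ and $b=e+s$, then $kr\leq ks+b$ for all $k\geq1$.
\end{claim}
\begin{proof}
We have $kr+ke\leq(ks+b)+ke$. So $kr\leq ks+b+d$ for some $d$ absorbed by $ke$. For every $n$ we have $knd\leq ke\leq kb$, and hence $nd\leq b$. Thus $b$ absorbs $d$.
\end{proof}

\begin{claim}
If $k\geq 1$ and $2kr\leq 2ks+b$, then there are $e,r',s',t$ with
\[ r=e+r',\qquad s=e+s',\qquad 2r'\leq r+t,\qquad kt\leq b. \]
\end{claim}
\begin{proof}
By refinement there are decompositions $r=x_i+y_i$, for $i<2k$, with $\sum_i x_i\leq2ks$ and $\sum_i y_i\leq b$. Take a common refinement $r=\sum_w r_w$, indexed by the sets $w\subseteq\{0,\ldots,2k-1\}$, with $x_i=\sum_{w\ni i}r_w$ and $y_i=\sum_{w\not\ni i}r_w$. Let
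\[ u=\sum_{|w|\geq k}r_w,\qquad t=\sum_{|w|<k}r_w. \]
Then $r=u+t$, $kt\leq b$, and $ku\leq2ks$. By division $u\leq 2s$, so $u=u_1+u_2$ with $u_1,u_2\leq s$. Refining the two resulting decompositions of $s$, write $s=p+p_1+p_2+s'$ with $u_1=p+p_1$ and $u_2=p+p_2$. Now $e=p+p_1+p_2$ and $r'=p+t$ are as required.
\end{proof}

Start with $r_0=a$ and $s_0=b$. At stage $n$, the first claim allows us to apply the second to $r_n$ and $s_n$ with $k=2^n$. This gives
\[ r_n=e_n+r_{n+1},\qquad s_n=e_n+s_{n+1},\qquad 2^{n+1}r_{n+1}\leq2^nr_n+b. \]
Since $r_0\leq2b$, we get $2^nr_n\leq(n+2)b$. By Remainder, $\sum_n e_n\leq b$, and $a=r+\sum_n e_n$ for some $r$ below every $r_n$. Given $m$, choose $n$ with $m(n+2)\leq2^n$ and divide by $n+2$ to get $mr\leq b$. So $b$ absorbs $r$, and $a\leq r+b=b$.
\end{proof}

\subsection{Well-ordered reals and the Vitali law}

A set which can be halved indefinitely has a natural map to Cantor space, along which we can pull back a Vitali set.

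\begin{theorem}\label{thm:vitali}
Assume $\ZF+\AC_\omega$ and that the reals can be well-ordered. Let $(X_n)_{n\in\omega}$ be sets.
\begin{enumerate}
\item If $|X_n|=|2\times X_{n+1}|$ for all $n$, then $|\omega\times X_0|=|X_0|$.
\item If $|X_n|=^*|2\times X_{n+1}|$ for all $n$, then $|\omega\times X_0|\leq^*|2\times X_0|$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $X=X_0$ is non-empty. Choose surjections $X_n\to2\times X_{n+1}$, taking bijections in case (1). Composing them gives surjections $F_n\colon X\to Z_n=\{0,1\}^n\times X_n$. Define $\alpha_n\colon Z_n\to2^\omega$ by continuing to apply the chosen maps and recording all of the digits. Identifying $Z_0$ with $X$, we have $\alpha_0=\alpha_n\circ F_n$.

Let $Q$ be the countable subgroup of $2^\omega$ consisting of the eventually zero sequences, and let $R\subseteq 2^\omega$ meet each coset of $Q$ exactly once. For $q\in Q$ put
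\[ W_{n,q}=\alpha_n^{-1}(q+R),\qquad Y_q=W_{0,q}=F_n^{-1}(W_{n,q}). \]
The sets $Y_q$ partition $X$. Given $q,q'\in Q$, choose $n$ such that they agree from position $n$ onwards. Flipping the appropriate digits in the first coordinate shows that $|W_{n,q}|=|W_{n,q'}|$. In case (1) it follows that all of the $Y_q$ have the same cardinality. So $|X|=|\omega\times Y_0|$, which gives the conclusion.

For case (2) we need the following.

\begin{claim}
If $h\colon Z\to Z$ is onto and $W\subseteq Z$, then there is a set $D$ with $|h^{-1}(W)|\leq^*|W\sqcup D|$ and $|Z\sqcup D|\leq^*|Z|$.
\end{claim}
\begin{proof}
Let $W'=h^{-1}(W)$ and $D=W'\setminus\bigcup_{k\geq1}h^k(W')$. Send $z\in W$ to the first of $z,h(z),h^2(z),\ldots$ which lies in $W'$, if there is one. The image contains $W'\setminus D$: if $y\in W'$ equals $h^k(y')$ with $y'\in W'$ and $k\geq1$ as small as possible, then $h(y')\in W$ is sent to $y$. This proves the first inequality.

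The sets $h^{-k}(D)$, for $k\geq0$, are pairwise disjoint. If $U$ is their union, then $h$ maps $U\setminus D$ onto $U$. Together with the identity on $Z\setminus U$, this maps $Z\setminus D$ onto $Z$, which proves the second inequality.
\end{proof}

With $q,q',n$ as above, take a surjection $g\colon Z_n\to X$, and apply the claim to $h=F_n\circ g$ and $W=W_{n,q}$. The map $g$ sends $h^{-1}(W)$ onto $Y_q$, and $F_n$ sends $Y_{q'}$ onto $W_{n,q'}$. Since $|Z_n|=^*|X|$, we obtain a set $D$ with
\[ |Y_q|\leq^*|Y_{q'}\sqcup D| \quad\text{and}\quad |X\sqcup D|\leq^*|X|. \]
Summing along a bijection $\omega\times Q\to Q$ and using $\AC_\omega$, we get
\[ |\omega\times X|\leq^*\Big|X\sqcup\bigsqcup_{k\in\omega}D_k\Big| \]
together with surjections $g_k\colon X\to X\sqcup D_k$. Given $x\in X$, apply $g_0,g_1,\ldots$ in turn until the value lands in some $D_k$. This defines a partial function from $X$ onto $\bigsqcup_kD_k$, and (2) follows.
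\end{proof}

\section{Language and soundness}\label{sec:formal}

\subsection{Language}

\begin{definition}\label{def:language}
A \textit{term} is a formal countable sum of variables, with repetitions allowed. A \textit{countable implication} is an expression
\[ \Big(\bigwedge_{i\in\omega}s_i\leq t_i\Big)\rightarrow s\leq t \]
where $s_i,t_i,s,t$ are terms. It is \textit{valid} in an ordered $\Sigma$-monoid if it holds under every assignment of the variables.
\end{definition}

Each of (A1)--(A4), as well as the Vitali law, can be written as a set of countable implications.

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
In $\ZF+\DC$ the cardinals satisfy \textup{(A1)--(A4)}. Hence so does every ordered $\Sigma$-monoid which has a realization in a model of $\ZF+\DC$.
\end{theorem}
\begin{proof}
For any set $X$, the cardinals at most $|\omega\times X|$ form a cardinal algebra. For Refinement, intersect the pieces of two partitions of the same set. For Remainder, choose a decreasing sequence of sets of sizes $a_n$ with successive differences of sizes $b_n$, and take the intersection. Now apply Theorem \ref{thm:four}.
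\end{proof}

\section{Measures models for countable sums}\label{sec:measures}

In this section we work in $\ZFC$. If $I$ is an ideal on a set $S$, then $f\leq_Ig$ means that $\{s:f(s)>g(s)\}\in I$, and $f=_Ig$ is defined similarly.

\begin{definition}
An \textit{almost-everywhere measures model} of an ordered $\Sigma$-monoid $M$ consists of a set $S$, a $\sigma$-ideal $I$ on $S$, and functions $f_a\colon S\to[0,\infty]$ for $a\in M$, such that $f_0=0$ and
\[ f_{\sum_na_n}=_I\sum_nf_{a_n},\qquad\qquad a\leq b\Longleftrightarrow f_a\leq_If_b. \]
The model is \textit{integer-valued} if every $f_a$ takes values in $\Nbar$.
\end{definition}

\subsection{Real-valued measures}

Let $M$ be a partially ordered commutative monoid satisfying (A1), (A3), and (A4). We will sometimes move $M$ to a larger universe, so we treat infinite sums in a way which is absolute.

\begin{definition}
Let $x,x_0,x_1,\ldots\in M$ and $s_n=\sum_{i<n}x_i$. We say that $x$ is the \textit{regular sum} of $(x_n)$ if $s_n\leq x$ for all $n$ and, for all $y,z\in M$ and all integers $m\geq1$,
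\[ (\forall n)\ y+ms_n\leq z \quad\Longrightarrow\quad y+mx\leq z. \]
A \textit{measure} is an additive, order-preserving map $\mu\colon M\to[0,\infty]$ with $\mu(0)=0$. It \textit{respects} this sum if $\mu(x)=\sum_n\mu(x_n)$.
\end{definition}

In an ordered $\Sigma$-monoid satisfying (A1) and (A2), every sum is regular, as one sees by applying (A2) to the sequence $y,mx_0,mx_1,\ldots$.

For $b\in M$ let
\[ M_b=\{x\in M: x\leq nb\text{ for some }n\in\omega\}. \]
Let $K_b$ be the set of additive, order-preserving maps $\mu\colon M_b\to[0,\infty)$ with $\mu(b)=1$. This is a compact convex subset of $\mathbb{R}^{M_b}$, possibly empty. Each $x\in M_b$ gives a continuous affine function $\hat x(\mu)=\mu(x)$ on $K_b$.

Put $S_b=K_b$ if $K_b$ is non-empty, and otherwise let $S_b$ consist of the zero map on $M_b$. As in \cite{HTK22}, we extend each $\mu\in S_b$ by the value $\infty$ outside $M_b$. The result is a measure on $M$, because $M_b$ is a downward closed submonoid.

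\begin{lemma}\label{lem:farkas}
Let $y,z\in M_b$ with $b\leq z$. If $\hat y\leq\hat z$ on $K_b$, then $y\leq z$.
\end{lemma}
\begin{proof}
Fix $n\geq1$, and consider the following linear conditions on real unknowns $\mu(x)$, for $x\in M_b$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_i\mu(u_i)\leq\sum_j\mu(v_j)$, for all finite lists from $M_b$ with $\sum_iu_i\leq\sum_jv_j$;
\item $(n+1)\mu(z)\leq n\mu(y)$;
\item $\mu(b)=1$.
\end{enumerate}
The solutions of (i) and (iii) are the elements of $K_b$. These satisfy $\mu(y)\leq\mu(z)$ and $\mu(z)\geq1$, so the whole system has no solution. Conditions (i) and (iii) confine each unknown to a bounded interval. By compactness, some finite subsystem has no solution.

Thus finitely many of the homogeneous conditions (i) and (ii) imply that $\mu(b)\leq0$. By Farkas' lemma, this inequality is a non-negative rational combination of them. Clear denominators and evaluate the resulting identity of formal sums in $M$. We get integers $m\geq0$ and $l\geq1$, and elements $u\leq v$ of $M_b$, such that
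\[ v+mny+lb=u+m(n+1)z. \]
So $u+(mny+lb)\leq u+m(n+1)z$. Fix an integer $L\geq1$ with $u\leq Lb$. Applying the last inequality $k$ times gives
\[ k(mny+lb)\leq u+km(n+1)z\leq Lb+km(n+1)z \qquad\text{for all }k. \]
If $m=0$, then $kb\leq Lb$ for all $k$. By (A3) every finite multiple of $b$ is then at most $b$, so $y\leq b\leq z$. If $m\geq1$, take $k=L$. Then $Lmny\leq Lm(n+2)z$, and so $ny\leq(n+2)z$.

We may therefore assume that $ny\leq(n+2)z$ for all $n$. Replacing $n$ by $2n$ and dividing by $2$ gives $ny\leq(n+1)z$ for all $n$. By (A4), $y\leq z$.
\end{proof}

The next lemma is the step from finite to countable additivity.

\begin{lemma}\label{lem:comeager}
Let $b\in M$.
\begin{enumerate}
\item If $a\nleq b$, then $\{\mu\in S_b:\mu(a)>\mu(b)\}$ is non-empty and open.
\item Each regular sum is respected by a comeager set of $\mu\in S_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), if $a\notin M_b$ the set is all of $S_b$. If $a\in M_b$, apply Lemma \ref{lem:farkas} with $y=a$ and $z=b$.

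For (2), let $x$ be the regular sum of $(x_n)$, with partial sums $s_n$. If some $x_n$ is not in $M_b$, then neither is $x$, and both sides are $\infty$. So assume that every $x_n$ is in $M_b$. If $K_b$ is empty, then Lemma \ref{lem:farkas} gives $s_n\leq b$ for all $n$. Hence $x\leq b$, and both sides are $0$. We may now assume that $S_b=K_b$.

\begin{claim}
If $x\notin M_b$, then $\sum_n\mu(x_n)=\infty$ for comeager many $\mu$.
\end{claim}
\begin{proof}
The functions $\hat s_n$ are not uniformly bounded. Indeed, if an integer $L\geq1$ bounded them all, then Lemma \ref{lem:farkas} would give $s_n\leq Lb$ for all $n$, and so $x\leq Lb$.

For each $L$, the set $\{\mu:\sup_n\mu(s_n)>L\}$ is open. To see that it is dense, let $O$ be a neighbourhood of a point $\mu_0$. By compactness there is $0<\delta<1$ with $(1-\delta)\mu_0+\delta K_b\subseteq O$. Choose $\nu\in K_b$ and $n$ with $\nu(s_n)>L/\delta$. Then $(1-\delta)\mu_0+\delta\nu$ lies in $O$ and gives $s_n$ measure greater than $L$.
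\end{proof}

\begin{claim}
If $x\in M_b$, then $\mu(x)=\sum_n\mu(x_n)$ for comeager many $\mu$.
\end{claim}
\begin{proof}
Let $h=\lim_n(\hat x-\hat s_n)$. This is a decreasing limit, so $h$ is non-negative, affine, and upper semicontinuous. It suffices to show that for each $\varepsilon>0$ the closed set $\{h\geq\varepsilon\}$ has empty interior.

Suppose that $\mu_0$ is an interior point. The closure $C$ of $\{h<\varepsilon\}$ is compact and convex, and does not contain $\mu_0$. By the Hahn--Banach theorem in $\mathbb{R}^{M_b}$, there is a finite linear combination $g$ of coordinate functions with $g<0$ on $C$ and $g(\mu_0)>0$. (Constants are available since $\hat b=1$. If $C$ is empty, take $g=\hat b$.) By compactness we may perturb the coefficients to be rational, and then rescale so that $g\leq\varepsilon$ on $K_b$. So $g=(\hat y-\hat z)/m$ for some $y,z\in M_b$ and $m\geq1$.

We have $g<0\leq h$ on $C$, and $g\leq\varepsilon\leq h$ off $C$. Hence $\hat y+m\hat s_n\leq\hat z+m\hat x$ for all $n$. By Lemma \ref{lem:farkas},
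\[ y+b+ms_n\leq z+b+mx\qquad\text{for all }n. \]
Regularity gives $y+b+mx\leq z+b+mx$. Applying $\mu_0$, we get $g(\mu_0)\leq0$, a contradiction.
\end{proof}

The two claims prove (2).
\end{proof}

Each $S_b$ is a compact Hausdorff space, so the Baire category theorem has the following two consequences.

\begin{corollary}\label{cor:exact}
Given $a\nleq b$ and countably many regular sums, there is a measure $\mu$ which respects all of these sums and has $\mu(a)>\mu(b)$.
\end{corollary}

\begin{theorem}\label{thm:real-model}
Every ordered $\Sigma$-monoid satisfying \textup{(A1)--(A4)} has an almost-everywhere measures model.
\end{theorem}
\begin{proof}
Let $S$ be the disjoint union of the spaces $S_b$, and let $I$ consist of the sets which are meager in every $S_b$. Put $f_a(\mu)=\mu(a)$ and apply Lemma \ref{lem:comeager}.
\end{proof}

\subsection{Integer-valued measures}

An ordered abelian group is a \textit{dimension group} if it is directed, if $mg\geq0$ implies $g\geq0$ for integers $m\geq1$, and if it has \textit{Riesz decomposition}: whenever $0\leq g\leq g_1+g_2$ with $g_1,g_2\geq0$, we can write $g=g_1'+g_2'$ with $0\leq g_i'\leq g_i$.

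\begin{theorem}[Effros, Handelman, and Shen \cite{EHS80}]\label{thm:EHS}
Every countable dimension group is the direct limit of a sequence $\mathbb{Z}^{W_0}\to\mathbb{Z}^{W_1}\to\cdots$, where the sets $W_n$ are finite, the groups are ordered coordinatewise, and the maps are order-preserving homomorphisms.
\end{theorem}

We will use the standard description of a normalized measure on such a limit as a random path through the sets $W_n$. Under the Vitali law, this will express a typical measure as an average of rescaled integer-valued ones.

\begin{lemma}\label{lem:integer}
Let $A$ be a cardinal algebra satisfying the Vitali law. Let $a\nleq b$, and let $\mc R$ be a countable set of $\omega$-sequences from $A$. There is an order-preserving map $\nu\colon A\to\Nbar$ such that $\nu(0)=0$, $\nu(a)>\nu(b)$, and $\nu(\sum_nx_n)=\sum_n\nu(x_n)$ for all $(x_n)\in\mc R$.
\end{lemma}
\begin{proof}
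If $a\nleq\infty b$, let $\nu(x)$ be $0$ for $x\leq\infty b$ and $\infty$ otherwise. So assume that $a\leq\infty b$. By Refinement, $a$ is a countable sum of elements below $b$. By (A2), some finite partial sum $a'$ has $a'\nleq b$. Thus $a'\in A_b$ and $a'\leq a$, and by Lemma \ref{lem:farkas} the open set $\{\mu\in K_b:\mu(a')>1\}$ is non-empty.

Let $\Lambda=\{\hat x-\hat y:x,y\in A_b\}$. This is a group of continuous functions on $K_b$, which we order pointwise. Let $\Lambda^+$ be its positive cone. By Lemmas \ref{lem:farkas} and \ref{lem:subtract}, for $x,y\in A_b$,
\begin{equation}\label{eq:lift}
\hat y\leq\hat x\quad\Longrightarrow\quad y+b\leq x+b\quad\Longrightarrow\quad y\leq x+d\ \text{ for some $d$ absorbed by $b$}.
\end{equation}
Any $d$ absorbed by $b$ lies in $A_b$ and has $\hat d=0$. The first implication shows that $\Lambda^+=\{\hat z:z\in A_b\}$, since we can write $x+b=y+b+z$. The second, together with refinement in $A$, shows that $\Lambda$ has Riesz decomposition.

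\begin{claim}\label{claim:limits}
The pointwise limit of a uniformly bounded monotone sequence in $\Lambda^+$ agrees with an element of $\Lambda^+$ on a comeager set.
\end{claim}
\begin{proof}
An increasing sequence consists of the partial sums of a series $\sum_n\hat z_n$. If it is bounded by an integer $L\geq1$, then $z=\sum_nz_n\leq Lb$ by Lemma \ref{lem:farkas} and (A2). By Lemma \ref{lem:comeager}, the limit is $\hat z$ on a comeager set. For a decreasing sequence $(g_n)$, apply this to $(g_0-g_n)$ and take $g_0-\hat z$. This function is non-negative on a dense set, and hence everywhere.
\end{proof}

\begin{claim}\label{claim:divisible}
If $2^{-k}g\in\Lambda^+$ for all $k\in\omega$, then $g=0$.
\end{claim}
\begin{proof}
Choose $x_k$ with $\hat x_k=2^{-k}g$. By \eqref{eq:lift} there is $d_k$, absorbed by $b$, with $x_k\leq2x_{k+1}+d_k$ and $2x_{k+1}\leq x_k+d_k$. Then $d=\infty\sum_kd_k$ is absorbed by $b$, and $y_k=x_k+d$ satisfies $y_k=2y_{k+1}$. The Vitali law gives $y_0=2y_0$. Since $\hat y_0=g$, we have $g=0$.
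\end{proof}

Whenever $y\in A_b$, $(x_n)\in\mc R$, and $y\leq\sum_nx_n$, use Refinement to fix a decomposition
\begin{equation}\label{eq:decomp}
y=\sum_ny_n\quad\text{with }y_n\leq x_n.
\end{equation}
Let $H$ be a countable submonoid of $A_b$ which contains $a'$ and $b$, and which contains these $y_n$ whenever it contains $y$. Closing off again, let $\Lambda_0$ be a countable subgroup of $\Lambda$ which contains $\{\hat y:y\in H\}$ and has Riesz decomposition. It is a group of bounded functions containing $1=\hat b$, so it is a dimension group.

Write $\Lambda_0$ as a direct limit as in Theorem \ref{thm:EHS}, with the $W_n$ disjoint. Each $g\in\Lambda_0$ is represented, for all large $n$, by a vector $(g_v)_{v\in W_n}$, and any two representations eventually agree. Dropping initial terms, we may assume that $1$ is represented at every level by a non-negative vector $(h_v)_{v\in W_n}$. If $|g|\leq L$ for an integer $L$, then $|g_v|\leq Lh_v$ at all large levels. So we may delete the coordinates with $h_v=0$ without changing the limit.

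Let $e_v\in\Lambda^+$ be the image of the basis vector $v$, and let $m_{wv}\in\mathbb N$ be the entries of the connecting maps. With $v$ ranging over $W_n$ and $w$ over $W_{n+1}$,
\[ e_v=\sum_wm_{wv}e_w,\qquad h_w=\sum_vm_{wv}h_v,\qquad\sum_vh_ve_v=1. \]
So for each $\mu\in K_b$ there is a Markov chain $(v_n)$, with $v_n\in W_n$, such that
\[ \Pr\nolimits_\mu(v_n=v)=h_ve_v(\mu),\qquad \Pr\nolimits_\mu(v_{n+1}=w\mid v_n=v)=\frac{m_{wv}e_w(\mu)}{e_v(\mu)}. \]
Almost surely $m_{v_{n+1}v_n}\geq1$ for all $n$, so that $h_{v_n}$ is non-decreasing. Let $\alpha(\mu)$ be the probability that $h_{v_n}\to\infty$.

\begin{claim}
$\alpha(\mu)=0$ for comeager many $\mu$.
\end{claim}
\begin{proof}
For $k,l\geq1$ let
\[ g_{k,l,n}=\sum_{v\in W_n,\ h_v\geq l}\lfloor h_v/k\rfloor\, e_v\ \in\ \Lambda^+. \]
This is at most $1$ and is non-increasing in $l$. It is non-decreasing in $n$, because $\sum_{h_v\geq l}m_{wv}\lfloor h_v/k\rfloor$ is an integer at most $h_w/k$, and is zero unless $h_w\geq l$. Moreover, $g_{k,l,n}(\mu)$ is within $1/l$ of $\Pr_\mu(h_{v_n}\geq l)/k$. Hence
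\[ \lim_l\lim_ng_{k,l,n}=\alpha/k. \]
Apply Claim \ref{claim:limits} first in $n$ and then in $l$. The second application is allowed because an inequality between continuous functions holds everywhere once it holds on a comeager set. We obtain $g_k\in\Lambda^+$ which equals $\alpha/k$ on a comeager set. By continuity $g_k=g_1/k$ for all $k$, and so $g_1=0$ by Claim \ref{claim:divisible}.
\end{proof}

By the Baire category theorem, fix $\mu\in K_b$ with $\mu(a')>1$ and $\alpha(\mu)=0$ which respects the countably many sums \eqref{eq:decomp} with $y\in H$. For almost every path, $h_{v_n}$ is eventually constant. As every $h_v$ is positive, this forces $m_{v_{n+1}v}$, for large $n$, to be $1$ when $v=v_n$ and $0$ otherwise. So for each $g\in\Lambda_0$ the coordinate $g_{v_n}$ is eventually constant; call its value $\tau(g)$. Then $\tau\colon\Lambda_0\to\mathbb Z$ is an order-preserving homomorphism, depending on the path, with $\tau(1)\geq1$. By bounded convergence,
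\[ g(\mu)=\lim_n\mathbb E\big[g_{v_n}/h_{v_n}\big]=\mathbb E\big[\tau(g)/\tau(1)\big]. \]

For each sum \eqref{eq:decomp} with $y\in H$ we have $\sum_n\tau(\hat y_n)\leq\tau(\hat y)$. After division by $\tau(1)$ the two sides have the same finite expectation, so they are equal almost surely. Also $\tau(\hat a')>\tau(1)$ with positive probability. Fix a path for which all of these statements hold, and define
\[ \nu(x)=\sup\{\tau(\hat y):y\in H,\ y\leq x\}\qquad(x\in A). \]
Then $\nu$ is order-preserving, $\nu(0)=0$, and $\nu(a)\geq\tau(\hat a')>\tau(1)=\nu(b)$. For $(x_n)\in\mc R$, the decompositions \eqref{eq:decomp} give $\nu(\sum_nx_n)\leq\sum_n\nu(x_n)$. The reverse inequality holds because $H$ is closed under finite sums.
\end{proof}

\begin{theorem}\label{thm:integer-model}
Every cardinal algebra satisfying the Vitali law has an integer-valued almost-everywhere measures model.
\end{theorem}
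\begin{proof}
Let $S$ be the set of triples $s=(a,b,\mc R)$ as in Lemma \ref{lem:integer}. Choose a map $\nu_s$ for each, and put $f_x(s)=\nu_s(x)$. Put $e\subseteq S$ in $I$ if there is a countable set $\mc R_0$ of sequences such that no $(a,b,\mc R)\in e$ has $\mc R\supseteq\mc R_0$. This is a $\sigma$-ideal, and each sum is preserved outside a member of $I$. If $a\leq b$, then $f_a\leq f_b$ everywhere. If $a\nleq b$, then $\{f_a>f_b\}$ contains $(a,b,\mc R)$ for every $\mc R$, and so is not in $I$.
\end{proof}

\section{Supports and Symmetric Extensions}\label{sec:symmetric}

We recall the special case of symmetric extensions that we need; see Chapter 5 of \cite{Jech73}. Let $\mc J$ be an ideal on a set $T$, and let an abelian group $\Gamma=\Gamma_0^T$ act by automorphisms on a forcing notion, and hence on names. A set $E\in\mc J$ \textit{supports} a name if the name is fixed by every $\gamma\in\Gamma$ which is trivial on $E$. A name is \textit{hereditarily symmetric} if it has a support and all of the names in its domain are hereditarily symmetric. For a generic filter $G$, the values of these names form a transitive model $N$ of $\ZF$ with $V\subseteq N\subseteq V[G]$. The symmetry lemma says that $p\Vdash\varphi(\dot x)$ if and only if $\gamma p\Vdash\varphi(\gamma\dot x)$.

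If $N$ contains every $\kappa$-sequence of its elements that lies in $V[G]$, then $N$ satisfies $\DC_\kappa$, since the required sequence can be chosen in $V[G]$. We will verify this closure property directly; general results of this kind are in \cite{Kar19}.

We now choose the ideal of supports. Let $\kappa$ be an infinite cardinal, and let $I$ be an ideal on $S$ which is closed under unions of size $\kappa$. Let $T_0$ be a set of size $\lambda=|S|+\kappa^+$, and put
\[ T=(S\times\kappa^+)\sqcup T_0. \]
Let $\mc J$ consist of the subsets of the sets
\[ (e\times\kappa^+)\cup(S\times\beta)\cup T_0\qquad(e\in I,\ \beta<\kappa^+). \]
Then $\mc J$ contains all singletons and is closed under unions of size $\kappa$. For $f\colon S\to[0,\infty]$, define $f^+\colon T\to[0,\infty]$ by $f^+(s,\beta)=f(s)$ and $f^+(t)=\infty$ for $t\in T_0$. The map $f\mapsto f^+$ preserves non-empty countable sums, and
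\begin{equation}\label{eq:plus}
f\leq_Ig\Longleftrightarrow f^+\leq_{\mc J}g^+.
\end{equation}
The coordinates in $T_0$ will contribute a well-orderable set of size $\lambda$ to each of our sets. This is what absorbs the errors on members of $I$.

\section{Representation Theorems}\label{sec:rep}

\begin{theorem}\label{thm:random}
Let $\kappa$ be an infinite cardinal and $I$ an ideal on $S$ closed under unions of size $\kappa$. There is a symmetric extension $N$, which satisfies $\ZF+\DC_\kappa$ and has the same alephs as $V$, containing a family of non-empty sets of reals $X_f$, indexed by the functions $f\colon S\to[0,\infty]$ of $V$, such that:
\begin{enumerate}
\item if $(f_n)\in V$ is a non-empty countable family and $f=_I\sum_nf_n$, then $|X_f|=|\bigsqcup_nX_{f_n}|$;
\item $f\leq_Ig\Longleftrightarrow|X_f|\leq|X_g|\Longleftrightarrow|X_f|\leq^*|X_g|$.
\end{enumerate}
\end{theorem}
\begin{proof}
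Take $T$ and $\mc J$ as in Section \ref{sec:symmetric}. We force with the measure algebra of the product of Lebesgue measures on $[0,1)^T$, writing $\Pr$ for the measure. This forcing is ccc, so it preserves alephs. Each element of the algebra depends on countably many coordinates. Let $(r_t)_{t\in T}$ be the generic point.

For $n\in\omega$ and $q\in\QZ$, let $\xi^t_{n,q}$ be $n$ plus the fractional part of $r_t+q$. These numbers list, without repetition, the set
\[ C_t=(r_t+\mathbb Q)\cap[0,\infty). \]
The sets $C_t$ are pairwise disjoint, since for $t\neq t'$ the difference $r_t-r_{t'}$ is irrational with probability one.

The group $\Gamma=(\QZ)^T$ acts on the algebra by rotating coordinates, and this action preserves $\Pr$. We choose its sign so that the canonical names satisfy
\[ \gamma\dot\xi^t_{n,q}=\dot\xi^t_{n,q+\gamma_t}. \]
Let $N$ be the symmetric extension given by $\Gamma$ and $\mc J$. The canonical name for $(C_t)_{t\in T}$ has empty support, and for $E\in\mc J$ the canonical name for $(r_t)_{t\in E}$ has support $E$. So these sequences are in $N$. In $N$, define
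\[ X_f=\bigcup_{t\in T}\big(C_t\cap[0,f^+(t))\big). \]
Each $X_f$ has a name with empty support.

\begin{claim}
$N$ satisfies $\DC_\kappa$.
\end{claim}
\begin{proof}
Let $(x_\beta)_{\beta<\kappa}\in V[G]$ be a sequence from $N$. In $V[G]$, choose a hereditarily symmetric name $\sigma(\beta)$ for each $x_\beta$. By the ccc, these names all belong to some set $W\in V$ of at most $\kappa$ hereditarily symmetric names. The names in $W$ have a common support, so the map $w\mapsto w^G$ on $W$ is in $N$. The set $\sigma\subseteq\kappa\times W$ has a name given by at most $\kappa$ Boolean values. These depend on at most $\kappa$ coordinates, so $\sigma\in N$. Composing the two maps, $(x_\beta)_{\beta<\kappa}\in N$.
\end{proof}

\begin{claim}\label{claim:null}
If $f=_Ig$, then $|X_f|=|X_g|$. If $f\leq_Ig$, then $|X_f|\leq|X_g|$.
\end{claim}
\begin{proof}
Suppose that $f=_Ig$. Choose $E\in\mc J$, containing $T_0$, such that $f^+$ and $g^+$ agree off $E$. Using $(r_t)_{t\in E}$, we see in $N$ that the parts of $X_f$ and $X_g$ lying over $E$ inject into $\lambda\times\omega$ and contain a copy of $T_0$. So both parts have cardinality $\lambda$. The remaining parts are equal. For the second statement, note that $f=_I\min(f,g)$ and $X_{\min(f,g)}\subseteq X_g$.
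\end{proof}

\begin{claim}\label{claim:add}
If $f=\sum_nf_n$ pointwise, for a non-empty countable family in $V$, then $|X_f|=|\bigsqcup_nX_{f_n}|$.
\end{claim}
\begin{proof}
Work first in $V$, and fix $t\in T$. Write each non-zero $f_n^+(t)$ as the sum of an infinite series of positive rationals. This cuts $[0,f_n^+(t))$ into consecutive half-open intervals with rational endpoints. List the intervals obtained for all $n$ in a single sequence, and lay them end to end starting at $0$. They tile $[0,f^+(t))$, and each has been moved by a rational translation.

Such translations preserve $r_t+\mathbb Q$. So in $N$ they give a bijection
\[ \bigsqcup_n\big(C_t\cap[0,f_n^+(t))\big)\longrightarrow C_t\cap[0,f^+(t)). \]
The choices for all $t$ were made in $V$, so the union of these bijections is in $N$.
\end{proof}

Claims \ref{claim:null} and \ref{claim:add} give (1) and the forward implications in (2). The remaining implication is an instance of the mass transport principle, for which see \cite{BLPS99}.

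\begin{claim}
If $|X_f|\leq^*|X_g|$ in $N$, then $f\leq_Ig$.
\end{claim}
\begin{proof}
Let $h\in N$ be a partial function from $X_g$ onto $X_f$, with a name $\dot h$ supported by $E\in\mc J$. Fix $t\notin E$. By \eqref{eq:plus}, it is enough to show that $f^+(t)\leq g^+(t)$. Let
\[ B=\bv{\dot h\text{ is a partial function from }\dot X_g\text{ onto }\dot X_f}. \]
Then $\Pr(B)>0$. The rational rotations of coordinate $t$ fix both $B$ and $\dot h$, and so they preserve the conditional probability $\Pr_B=\Pr(\,\cdot\mid B)$. In particular, the law of $r_t$ under $\Pr_B$ is invariant under rational rotations, and is therefore Lebesgue measure. As $\xi^t_{n,0}=n+r_t$, for every $u\in[0,\infty]$ of $V$ we have
\begin{equation}\label{eq:length}
\sum_{n\in\omega}\Pr\nolimits_B\bv{\dot\xi^t_{n,0}<u}=u.
\end{equation}

Fix $t'\neq t$ and $m,n,p$. The events $B\wedge\bv{\dot h(\dot\xi^{t'}_{m,p})=\dot\xi^t_{n,q}}$, for $q\in\QZ$, are pairwise disjoint. They are permuted transitively by the rotations of coordinate $t$, so they all have the same measure, which must be zero. Thus $B$ forces that every $\dot h$-preimage of a point of $C_t$ lies in $C_t$.

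Omitting the superscript $t$, we now compute
\begin{align*}
f^+(t)=\sum_n\Pr\nolimits_B\bv{\dot\xi_{n,0}<f^+(t)}
&\leq\sum_{n,m,q}\Pr\nolimits_B\bv{\dot h(\dot\xi_{m,q})=\dot\xi_{n,0}}\\
&=\sum_{m,n,q}\Pr\nolimits_B\bv{\dot h(\dot\xi_{m,0})=\dot\xi_{n,-q}}\\
&\leq\sum_m\Pr\nolimits_B\bv{\dot\xi_{m,0}<g^+(t)}=g^+(t).
\end{align*}
The outer equalities are \eqref{eq:length}. The first inequality holds because, below $B$, each point of $C_t\cap X_f$ has a preimage in $C_t$. The middle equality comes from rotating coordinate $t$ by $-q$ in each term. The last inequality holds because, below $B$, $\dot h$ is a function whose domain is contained in $X_g$.
\end{proof}

This completes the proof of (2).
\end{proof}

For integer-valued functions, we can use copies of a two-element set in place of pieces of a Vitali class. Then no reals need to be added.

\begin{theorem}\label{thm:pairs}
Let $I$ be a $\sigma$-ideal on $S$. There is a symmetric extension $N$, which satisfies $\ZF+\DC$ and has no new $\omega$-sequences of elements of $V$, containing a family of non-empty sets $X_f$, indexed by the functions $f\colon S\to\Nbar$ of $V$, for which \textup{(1)} and \textup{(2)} of Theorem \ref{thm:random} hold.
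\end{theorem}
\begin{proof}
Take $T$ and $\mc J$ as in Section \ref{sec:symmetric}, with $\kappa=\omega$. Force with the countable partial functions from $T\times\omega_1$ to $2$, and let $x_t\subseteq\omega_1$ be the generic set at coordinate $t$. Let $\Gamma_0$ be the group of countable or co-countable subsets of $\omega_1$ under symmetric difference. An element $\gamma\in\Gamma_0^T$ acts by flipping the value of a condition at $(t,\beta)$ whenever $\beta\in\gamma_t$. Let $N$ be the resulting symmetric extension.

The forcing is countably closed, so it adds no $\omega$-sequences of elements of $V$. Hence any $\omega$-sequence from $N$ in $V[G]$ comes from a sequence of hereditarily symmetric names which lies in $V$. These names have a common support, so the sequence is in $N$. Thus $N$ satisfies $\DC$.

Let
\[ z_t^0=\{x_t\mathbin{\triangle}c:c\subseteq\omega_1\text{ countable}\},\qquad z_t^1=\{x_t\mathbin{\triangle}c:c\subseteq\omega_1\text{ co-countable}\}, \]
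and let $P_t=\{z_t^0,z_t^1\}$. An element $\gamma$ fixes the canonical names for $z_t^0$ and $z_t^1$ if $\gamma_t$ is countable, and exchanges them otherwise. So $(P_t)_{t\in T}\in N$, and $(z_t^0)_{t\in E}\in N$ for each $E\in\mc J$. Define
\[ X_f=\{(t,n,z):t\in T,\ n\in\omega,\ n<f^+(t),\ z\in P_t\}. \]
Pointwise sums are preserved, using bijections on the middle coordinate which are chosen in $V$. If $T_0\subseteq E\in\mc J$, then the part of $X_f$ over $E$ has cardinality $\lambda$ in $N$. As in the previous proof, this gives (1) and the forward implications in (2).

Now let $h\in N$ be a partial function from $X_g$ onto $X_f$, with a name supported by $E$, and let $t\notin E$. Suppose that, for some $t'\neq t$, a condition $p$ forces that $\dot h$ is a function and that $\dot h(t',m,\dot z_{t'}^i)=(t,n,\dot z_t^j)$. Let $\gamma_t=\{\beta:(t,\beta)\notin\operatorname{dom}p\}$, and let $\gamma$ be trivial at all other coordinates. Then $\gamma$ fixes $p$, $\dot h$, and $\dot z_{t'}^i$, but sends $\dot z_t^j$ to $\dot z_t^{1-j}$. So $p$ forces two different values for $\dot h$ at the same argument, which is impossible.

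Hence the part of $X_f$ over $t$ is covered by the image of the part of $X_g$ over $t$. If $g^+(t)$ is finite, counting gives $2f^+(t)\leq2g^+(t)$. So $f^+\leq g^+$ off $E$, and $f\leq_Ig$ by \eqref{eq:plus}.
\end{proof}

We can now prove the results stated in the introduction. Suppose that an ordered $\Sigma$-monoid $M$ satisfies (A1) and has an almost-everywhere measures model $(f_a)_{a \in M}$. Given sets $X_f$ from Theorem \ref{thm:random}, or from Theorem \ref{thm:pairs} if the model is integer-valued, put
\begin{equation}\label{eq:realize}
X_0=\varnothing,\qquad X_a=X_{f_a}\quad\text{for }a\neq0.
\end{equation}
A sum in $M$ is $0$ only if all of its terms are $0$. In any other sum we may discard the zero terms and apply (1) of Theorem \ref{thm:random}. The order is represented correctly by (2) of that theorem and the fact that each $X_{f_a}$ is non-empty. So \eqref{eq:realize} is a double realization of $M$.

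\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:four} and \ref{thm:real-model}, $A$ has an almost-everywhere measures model. Apply Theorem \ref{thm:random} with $\kappa=\omega$, and use \eqref{eq:realize}.

For the last sentence, first pass to a generic extension $V'$ in which $(A^\omega)^V$ is countable. In $V'$, the ordered monoid $A$ still satisfies (A1), (A3), and (A4), and the sums from $V$ are still regular. Let $S$ be the set of measures in $V'$ which respect all of these sums, and put $f_a(\mu)=\mu(a)$. By Corollary \ref{cor:exact}, $a\leq b$ if and only if $f_a\leq f_b$ everywhere. Apply Theorem \ref{thm:random} over $V'$, with $I=\{\varnothing\}$ and an infinite cardinal of $V'$ which is at least $\kappa$, and again use \eqref{eq:realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noreals}]
A model as in (1) has the same reals as $V$, so (1) implies (2). Assume (2), and suppose that $a_n=2a_{n+1}$ for all $n$. Applying the appropriate part of Theorem \ref{thm:vitali} to the sets $X_{a_n}$ gives $4a_0\leq2a_0$ in $A$. By division $2a_0\leq a_0$, and so (3) holds. Finally, (3) implies (1) by Theorems \ref{thm:integer-model} and \ref{thm:pairs} together with \eqref{eq:realize}.
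\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axioms}]
(1) implies (3) by Theorem \ref{thm:sound}, and (2) implies (1) by Theorem \ref{thm:main}. Assume (3). By Theorem \ref{thm:real-model}, $M$ embeds into $[0,\infty]^S$ modulo $=_I$, for some $\sigma$-ideal $I$. This quotient is a cardinal algebra whose order is $\leq_I$: witnesses for Refinement and Remainder can be chosen pointwise in $[0,\infty]$, outside the member of $I$ on which the hypotheses fail. So (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
Since $[0,\infty]$ is a cardinal algebra, (2) implies (1). By Theorem \ref{thm:main} applied to $[0,\infty]$, (3) also implies (1).

Suppose that the implication fails in a cardinal algebra. It involves only countably many sums. By Corollary \ref{cor:exact}, some measure respects all of them and falsifies the conclusion. Measures preserve order, so the premises remain true, and we have a counterexample in $[0,\infty]$. Thus (1) implies (2).

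Finally, suppose that the implication fails for the cardinals of a symmetric extension $N\subseteq V[G]$ satisfying $\DC$. Choose $X\in N$ whose cardinality bounds those in the counterexample, and let $M$ be the set of cardinals of $N$ which are at most $|\omega\times X|$. By Theorem \ref{thm:sound}, $M$ satisfies (A1), (A3), and (A4), and the sums computed in $N$ are regular. These facts remain true in $V[G]$, where Corollary \ref{cor:exact} gives a counterexample in $[0,\infty]$. The existence of such a counterexample is a $\Sigma^1_1$ statement about a code for the implication, so there is one in $V$. Thus (1) implies (3).
\end{proof}

\end{document}
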